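# Rational curves on Fano schemes of intersections of two quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^N$ be a smooth complete intersection of two quadrics over a finite field $\mathbb F_q$ of odd characteristic. For $N\ge 2r+6$, we prove the linear growth conjecture of Batyrev and Manin over $\mathbb F_q(s)$ for the Fano scheme $F_r(X)$ of $r$-planes. An explicit dense open subset has $O(B)$ points of anticanonical height at most $B$, with no restriction on the size of $q$. Under a numerical hypothesis, we also identify the space of rational curves of even degree through a general point of $F_r(X)$ birationally, using symmetric powers of a relative Fano scheme of lines.

## 1. Introduction

Let $X\subset\mathbb P^N$ be a smooth complete intersection of two quadrics over a field of characteristic $\ne2$. For $r\le\lfloor N/2\rfloor-2$, the scheme $F_r(X)$ of $r$-planes on $X$ is a smooth Fano variety of dimension $(r+1)(N-2r-2)$. Its anticanonical class is $\iota$ times the Plücker class, where
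$$\iota=N-2r-3 .$$
Belmans et al. conjectured a formula for the class of $F_r(X)$ in the Grothendieck ring of varieties [BBF+], and Ji and Suzuki proved it for $r\le1$ [JS26]. Over a finite field, such a formula counts the points of $F_r(X)$.

In this paper, we pass from points to rational curves of every degree, and we allow $r$ to be arbitrarily large. A point of $F_r(X)$ over $\mathbb F_q(s)$ is a morphism $\mathbb P^1\to F_r(X)$. If its Plücker degree is $e$, then its anticanonical height is $q^{\iota e}$. The function field form of the linear growth conjecture [BM] predicts that some dense open subset has $O_\varepsilon(B^{1+\varepsilon})$ points of height at most $B$. We prove this, without the $\varepsilon$, whenever $\iota\ge3$.

**Theorem 1.1.** *Let $q$ be odd, let $X\subset\mathbb P^N$ be a smooth complete intersection of two quadrics over $\mathbb F_q$, and assume $N\ge2r+6$. Let $F_r(X)^\circ$ be the dense open subset of Definition 3.1. Then there is a constant $C$ such that, for all $e\ge0$,*
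$$\#\{\varphi\colon\mathbb P^1\to F_r(X)\text{ over }\mathbb F_q\mid \deg\varphi=e,\ \varphi(\mathbb P^1)\cap F_r(X)^\circ\ne\emptyset\}\le Cq^{\iota e}.$$
*In particular, $F_r(X)^\circ(\mathbb F_q(s))$ has $O(B)$ points of anticanonical height at most $B$.*

A closed subset must be removed in general. If $N=2g+1$, then a $(g-1)$-plane on $X$ gives a Grassmannian $\operatorname{Gr}(r+1,g)\subset F_r(X)$. Its number of curves of degree $e$ has order $q^{ge}$, and $g>\iota$ as soon as $g<2r+2$.

Our second result concerns the geometry of these curves. For an $r$-plane $\Lambda\subset X$, let $M_e(\Lambda)$ be the reduced scheme of morphisms $\varphi\colon\mathbb P^1\to F_r(X)$ of degree $e$ with $\varphi(\infty)=\Lambda$. Let $\mathcal Q^{(r)}_\Lambda\to\mathbb P^1$ be the hyperbolic reduction of the pencil along $\Lambda$. Ji and Suzuki showed that $F_r(X)$ is birational to $\operatorname{Sym}^{r+1}\mathcal Q^{(r)}_\Lambda$ [JS24]. For curves, the relative Fano scheme of lines studied in [JS26] takes the place of $\mathcal Q^{(r)}_\Lambda$.

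**Theorem 1.2.** *Over an algebraically closed field of characteristic $\neq2$, let $X\subset\mathbb P^N$ be a smooth complete intersection of two quadrics, and assume $N\ge2r+6$. Fix $e\ge1$, and let $\Lambda\in F_r(X)$ be general.*

1. *Every irreducible component of $M_e(\Lambda)$ has dimension $\iota e$.*
2. *If $e=2d$ and $\iota$ does not divide $r+2$, then $M_e(\Lambda)$ is nonempty, irreducible, and birational to*
$$\operatorname{Sym}^d F_1(\mathcal Q^{(r)}_\Lambda/\mathbb P^1)\times\mathbb A^{2d}.$$

The hypothesis on $\iota$ in (2) cannot be dropped. If $\iota=r+2$, then a general $\Lambda$ lies in four $(r+1)$-planes on $X$ [JS26, Section 4]. Each gives a $\mathbb P^{r+1}\subset F_r(X)$, and hence a component of $M_e(\Lambda)$.

Theorem 1.1 is an upper bound. We do not prove a matching lower bound over a fixed field, or the asymptotic formula predicted by Manin and Peyre. We also leave out the one remaining Fano case, $r=\lfloor N/2\rfloor-2$, in which $F_r(X)$ is a moduli space of rank 2 vector bundles or parabolic bundles.

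To prove both theorems, we attach to a curve of degree $e$ a pencil of *alternating* forms on a space of dimension $e$. Once this pencil is fixed, most of the equations of the curve become linear. The rest describe isotropic sections of a single quadratic bundle of rank $\iota+2$ on $\mathbb P^1$. These can be counted when that rank is at least five, however large $r$ is.

There are several earlier results in this direction. For $r=0$ and $N\ge8$, Vishe obtained an asymptotic formula by the circle method, allowing nonconstant coefficients [Vis]. Das, Lehmann, Tanimoto and Tosteson treated split quartic del Pezzo surfaces over large finite fields [DLTT]. The circle method also counts linear spaces when the number of variables is large compared with $r$; see [Bra] over $\mathbb Q$. Castravet classified the components of spaces of rational curves on moduli of rank 2 bundles [Cas], and Theorem 1.2 is in the spirit of her work and of the geometric Manin conjecture [LT].

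Our parametrization is modeled on the monads and jumping lines of Barth [Bar] and Donaldson [Don], in view of Ramanan's description of $F_r(X)$ by orthogonal bundles [Ram]. The device of putting one matrix in normal form and then solving linear equations for another goes back to Feit and Fine [FF].

### 1.1. Outline

Section 2 recalls hyperbolic reductions, rational curves on Grassmannians, and pencils of alternating forms. In Section 3 we define $F_r(X)^\circ$ and show that it is dense. Section 4 constructs the pencil attached to a curve. Section 5 contains two counting lemmas, and Section 6 proves Theorems 1.1 and 1.2.

### Notation

The field $k$ has characteristic $\ne2$ and is finite or algebraically closed. We write $F=F_r(X)$ and
$$h=r+1,\qquad m=\iota+2\ge5,\qquad c(a)=\iota(a+1)-h .$$
Thus $\mathbb P^N=\mathbb P(V)$ with $\dim V=m+2h$. The source of our curves has coordinate $s$. The pencil of quadrics is parametrized by a second projective line $T$, with coordinates $[t_0:t_1]$. Sheaves live on $T$ unless we say otherwise. Over $\mathbb F_q$, we put $q_t=q^{\deg t}$ for a closed point $t\in T$.

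## 2. Preliminaries

### 2.1. Hyperbolic reductions

Let $b_0,b_1$ be symmetric bilinear forms on $V$ defining $X$. We view $b=t_0b_0+t_1b_1$ as a form on $V\otimes\mathcal O$ with values in $\mathcal O(1)$. It is nondegenerate outside a finite set $\Delta\subset T$, where it has corank one. The variety $F$ is smooth and geometrically irreducible of dimension $h(m-1)$ [Reid]; see also [JS26, Section 2]. We identify its points with $h$-dimensional subspaces $U\subset V$.

**Lemma 2.1.** *If $\mathcal W\subset V\otimes\mathcal O$ is an isotropic subbundle, then $b\colon V\otimes\mathcal O\to\mathcal W^\vee(1)$ is surjective.*

*Proof.* We may assume $k=\bar k$. If the map is not surjective, choose coordinates with $b=b_1+\tau b_0$ and a local section $w$ of $\mathcal W$ such that $w(0)\ne0$ lies in the radical of $b_1$. The coefficient of $\tau$ in $b(w,w)=0$ gives $b_0(w(0),w(0))=0$. Then $w(0)$ is a singular point of $X$, a contradiction. ∎

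For $U\in F$, it follows that
$$E_U=\ker\big((V/U)\otimes\mathcal O\to U^\vee\otimes\mathcal O(1)\big)$$
is a vector bundle of rank $m$ and degree $-h$. It inherits the form $b$, with the same coranks, and its quadric fibration is $\mathcal Q^{(r)}_{\mathbb P(U)}$. Every subbundle of $E_U$ is a sum of line bundles of degree $\le0$. Isotropic subbundles have rank at most $m/2$.

### 2.2. Rational curves on Grassmannians

Fix $U\in F(k)$ and a complement $V=U\oplus V'$. A *triple* on a finite-dimensional vector space $H$ consists of linear maps
$$A\colon H\to H,\qquad I\colon U\to H,\qquad J\colon H\to V'.$$
It is *minimal* if $\sum_iA^iI(U)=H$ and $\bigcap_i\ker(JA^i)=0$. The following is the realization theorem of linear systems theory.

**Proposition 2.2** ([KFA, Chapter 10], [MH]). *The graph of $J(s-A)^{-1}I\colon U\to V'$ defines a morphism $\varphi\colon\mathbb P^1\to\operatorname{Gr}(h,V)$ of degree at most $\dim H$, with $\varphi(\infty)=U$. This gives a bijection between isomorphism classes of minimal triples with $\dim H=e$ and such morphisms of degree $e$. Minimal triples have no nontrivial automorphisms.*

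### 2.3. Pencils of alternating forms

Let $\omega=t_0\omega_0+t_1\omega_1$ be a pencil of alternating forms on a space $H$ of dimension $e$, and put
$$\mathcal M=\operatorname{coker}\big(\omega\colon H\otimes\mathcal O(-1)\to H^\vee\otimes\mathcal O\big).$$
By Scharlau's classification [Sch], $(H,\omega)$ is an orthogonal sum of the following blocks, with uniquely determined multiplicities.

* A *singular block of slope $a\ge0$* has basis $f_0,\dots,f_a,g_1,\dots,g_a$. Its nonzero pairings, up to skew symmetry, are $\omega_0(f_i,g_i)=1$ and $\omega_1(f_{i-1},g_i)=-1$. The kernel of $\omega$ is generated by $\kappa=\sum_i t_0^{a-i}t_1^if_i$, and evaluation on $\kappa$ identifies $\mathcal M$ with $\mathcal O(a)$.
* A *regular block of type $(t,j)$* is $R^2$, where $R=\mathcal O_{T,t}/\mathfrak m_t^j$. After trivializing $\mathcal O(1)$ at $t$, its forms are $\omega_0=\lambda(t_1\det)$ and $\omega_1=-\lambda(t_0\det)$, where $\lambda$ generates the $R$-module $\operatorname{Hom}_k(R,k)$. Here $\mathcal M\cong R^2$, and $H^\vee\to H^0(\mathcal M)$ is bijective.

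Let $a_1\le\dots\le a_\rho$ be the slopes of the singular blocks, and let $\rho_a$ be the number with slope $a$. Let $\nu_{t,j}$ be the number of regular blocks of type $(t,j)$, and put $\ell=\sum\nu_{t,j}\,j\deg t$. Then
$$e=\sum_i(2a_i+1)+2\ell .$$
Set $\gamma_n(z)=\prod_{i=1}^n(1-z^{-i})^{-1}$, so that $\gamma_n(z)<2$ for $z\ge3$.

**Lemma 2.3.** *Let $\mathfrak E^+$ be the space of $A\in\operatorname{End}H$ with $\omega(Av,w)=\omega(v,Aw)$ for all $v,w$. Then $\dim\operatorname{Aut}(\omega)-\dim\mathfrak E^+=e-\rho$. Over $\mathbb F_q$,*
$$\frac{|\mathfrak E^+|}{|\operatorname{Aut}(\omega)|}=q^{-(e-\rho)}\gamma(\omega),\qquad\gamma(\omega):=\prod_a\gamma_{\rho_a}(q)\prod_{t,j}\gamma_{\nu_{t,j}}(q_t^2).$$

*Proof.* The pairs $(A,A')$ with $\omega(Av,w)=\omega(v,A'w)$ form the endomorphism algebra $\mathfrak E$ of the Kronecker module $H\rightrightarrows H^\vee$. Exchanging $A$ and $A'$ is an involution. Its symmetric part is $\mathfrak E^+$, and its unitary group is $\operatorname{Aut}(\omega)$. Let $\mathfrak E^-$ be its skew part.

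The quotient $\mathfrak E/\operatorname{rad}\mathfrak E$ has a factor $M_{\rho_a}(k)\times M_{\rho_a}(k)^{\rm op}$ with the exchange involution for each $a$. It has a factor $M_{2\nu_{t,j}}(k(t))$ with a symplectic involution for each $(t,j)$, where $k(t)$ is the residue field. Its unitary group is therefore
$$\prod_a\operatorname{GL}_{\rho_a}(k)\times\prod_{t,j}\operatorname{Sp}_{2\nu_{t,j}}(k(t)).$$
This group lifts to $\operatorname{Aut}(\omega)$ by acting on the sums of isomorphic blocks. The Cayley transform identifies the kernel of the reduction map with $\mathfrak E^-\cap\operatorname{rad}\mathfrak E$. Hence $\operatorname{Aut}(\omega)$ has dimension $\dim\mathfrak E^-$, and over $\mathbb F_q$ it has order $|\mathfrak E^-|/\gamma(\omega)$.

It remains to compute $\dim\mathfrak E^--\dim\mathfrak E^+$. This number is additive over orthogonal sums, because the involution exchanges the off-diagonal terms.

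For a regular block, $\mathfrak E=M_2(R)$ with the adjugate involution, and the difference is $2\dim_kR$. For a singular block, $\mathfrak E/\operatorname{rad}\mathfrak E=k\times k$. The radical consists of the maps $f_l\mapsto0$, $g_i\mapsto\sum_l\lambda_{i+l}f_l$, with $\lambda_1,\dots,\lambda_{2a}\in k$. These are all skew, so the difference is $2a$. Summing over the blocks gives $e-\rho$. ∎

## 3. The open subset $F_r(X)^\circ$

**Definition 3.1.** A subspace $S\subset H^0(E_U(a))$ is *permitted* if
$$\dim S<c(a)\qquad\text{or}\qquad\dim S=c(a)=1 .$$
Let $F^\circ=F_r(X)^\circ$ be the locus of geometric points $U$ such that, for every $a\ge0$, every nonzero totally isotropic subspace of $H^0(E_U(a))$ is permitted.

**Lemma 3.2.** *Let $k=\bar k$. Let $\mathcal N=\bigoplus_{i=1}^j\mathcal O(-d_i)$ with $d_i\ge0$, and put $D=\sum(d_i+1)$. The pairs consisting of $U\in F$ and an isotropic subbundle of $E_U$ isomorphic to $\mathcal N$ form a family of dimension at most*
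$$\dim F+(m-j-1)D-j(h+j)-h^1(\mathcal End\,\mathcal N).$$

*Proof.* Put $\mathcal W=\mathcal O^h\oplus\mathcal N$. Every such pair comes from an embedding $f\colon\mathcal W\to V\otimes\mathcal O$ as an isotropic subbundle. Let $Z$ be the scheme of these embeddings. The differential of its equations at $f$ is induced by the sheaf map
$$\mathcal W^\vee\otimes V\to\operatorname{Sym}^2(\mathcal W^\vee)(1),\qquad g\mapsto b(f\cdot,g\cdot)+b(g\cdot,f\cdot).$$
This map is surjective by Lemma 2.1. Call its kernel $\mathcal K$.

There is a map $\bigwedge^2V\otimes\mathcal O(-1)\to\mathcal K$ given by
$$v\wedge v'\mapsto b(f\cdot,v)v'-b(f\cdot,v')v .$$
It is surjective outside $\Delta$. Indeed, for $g\in\mathcal K_t$, the pairing $b(g\cdot,\cdot)$ on $\mathcal W_t\times V$ extends to an alternating form on $V$. Thus the cokernel is torsion, and $H^1(\mathcal K)=0$. It follows that $Z$ is smooth of dimension
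$$h^0(\mathcal W^\vee\otimes V)-h^0(\operatorname{Sym}^2(\mathcal W^\vee)(1))=(m+h-j-1)(D+h).$$
The automorphisms of $\mathcal W$ preserving $\mathcal O^h$ act freely on $Z$ and do not change the pair. They form a group of dimension $h^2+hD+j^2+h^1(\mathcal End\,\mathcal N)$. Subtracting gives the bound. ∎

**Proposition 3.3.** *The locus $F^\circ$ is open and dense in $F$, and it is defined over $k$.*

*Proof.* The definition is Galois invariant, so we may assume $k=\bar k$. Let $S\subset H^0(E_U(a))$ be nonzero and totally isotropic, and let $\mathcal N$ be the saturation of the image of $S\otimes\mathcal O(-a)$ in $E_U$. In the notation of Lemma 3.2 we have $d_i\le a$. Hence
$$D\le j(a+1),\qquad\dim S\le j(a+1)-D+j. \tag{1}$$
Since $j\le m/2<\iota$, the subspace $S$ is permitted once $a$ is large, uniformly in $U$. For each of the remaining $a$, the existence of a totally isotropic subspace of given dimension is a closed condition on $U$. This follows from properness of the Grassmann bundles of $(V/U)\otimes H^0(\mathcal O(a))$. So $F^\circ$ is open.

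Only finitely many splitting types with $j\le m/2$ violate the inequality
$$(m-j-1)D\ge j(h+j). \tag{2}$$
By Lemma 3.2, none of them occurs for general $U$. For such $U$, (1) and (2) give
$$c(a)-\dim S\ \ge\ (m-2-j)(a+1)+D-(h+j)\ \ge\ \frac{(m-2)D}{j}-(h+j)\ \ge\ \frac{(j-1)D}{j}.$$
Thus $\dim S\le c(a)$. Equality forces $j=1$ and $D=a+1$, and then $\dim S=1$ by (1). Therefore $U\in F^\circ$. ∎

## 4. Rational curves and pencils of alternating forms

Fix $U\in F(k)$, not necessarily in $F^\circ$. Write $V=U\oplus V'$ and $E=E_U\subset V'\otimes\mathcal O$. Given a triple and $y=(u,v)\in G:=U\oplus H$, put
$$x(y)=u+Jv,\qquad\alpha(y)=Iu+Av,\qquad\pi(y)=v .$$

**Definition 4.1.** A *system* is a triple together with a pencil $\omega$ of alternating forms on $H$ such that, for all $y,y'\in G$,
$$b(xy,xy')=\omega(\alpha y,\pi y')-\omega(\pi y,\alpha y'). \tag{3}$$
Equivalently, for $u\in U$ and $v,w\in H$,
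$$b(u,Jw)=\omega(Iu,w),\qquad b(Jv,Jw)=\omega(Av,w)-\omega(v,Aw). \tag{4}$$

**Proposition 4.2.** *The curve defined by a system lies on $F$. Isomorphism classes of minimal systems with $\dim H=e$ correspond bijectively to the $k$-points of $M_e(U)$.*

*Proof.* Put $\mathcal U_s=\ker(\alpha-s\pi)$, so that $\varphi(s)=x(\mathcal U_s)$ for general $s$. For an alternating form $\eta$ on $H$, define a symmetric form on $G$ by
$$\beta_\eta(y,y')=\eta(\alpha y,\pi y')-\eta(\pi y,\alpha y').$$
For $y\in\mathcal U_s$ and $y'\in\mathcal U_{s'}$ we have
$$\beta_\eta(y,y')=(s-s')\,\eta(\pi y,\pi y'). \tag{5}$$
Taking $s=s'$ proves the first assertion.

Now let the triple be minimal. On the source $\mathbb P^1$, the sequence $0\to\mathcal U\to G\otimes\mathcal O\to H\otimes\mathcal O(1)\to0$ is exact. It gives the exact sequence
$$0\to\textstyle\bigwedge^2H^\vee(-2)\to H^\vee\otimes G^\vee(-1)\to\operatorname{Sym}^2G^\vee\otimes\mathcal O\to\operatorname{Sym}^2\mathcal U^\vee\to0 .$$
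So the symmetric forms on $G$ that vanish on every $\mathcal U_s$ form a space of dimension $\binom e2$. The map $\eta\mapsto\beta_\eta$ lands in this space. It is injective by (5), since the spaces $\pi(\mathcal U_s)$ for general $s$ span $H_{\bar k}$. Hence it is bijective.

If $\varphi$ lies on $F$, we conclude that $x^*b_i=\beta_{\omega_i}$ for unique alternating forms $\omega_0,\omega_1$. Now apply Proposition 2.2. ∎

Fix a block decomposition of $\omega$. The element $J\in H^\vee\otimes V'$ induces a section $\bar J$ of $\mathcal M\otimes V'$. Its component on the $i$-th singular block is $\sigma_i=J\kappa_i$. Its component on a regular block of type $(t,j)$ is a pair $v,v'\in V'\otimes\mathcal O_{T,t}/\mathfrak m_t^j$.

**Lemma 4.3.** *For every system, $\bar J\in H^0(\mathcal M\otimes E)$, and $b(\bar J,\bar J)=0$ in $\mathcal M\otimes\mathcal M(1)$. In particular:*

1. *the sections $\sigma_i\in H^0(E(a_i))$ are isotropic and mutually orthogonal;*
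2. *the pair $v,v'\in E/\mathfrak m_t^jE$ of a regular block has Gram matrix zero and is orthogonal to every $\sigma_i$.*

*Proof.* By the first equation of (4), $b(u,J\cdot)$ lies in the image of $\omega$. So $\bar J$ maps to zero in $\mathcal M\otimes U^\vee(1)$. The sequence defining $E$ is locally split, and hence $\bar J\in H^0(\mathcal M\otimes E)$. By the second equation, $b(J\cdot,J\cdot)$ lies in the twist by $\mathcal O(1)$ of $H^\vee\otimes\operatorname{im}\omega+\operatorname{im}\omega\otimes H^\vee$. It therefore vanishes in $\mathcal M\otimes\mathcal M(1)$. ∎

A section $\bar J$ with the properties in Lemma 4.3 is *admissible* if the span $S_a=\langle\sigma_i\mid a_i=a\rangle$ is permitted for every $a$ with $\rho_a>0$. The next lemma lets us use a base point outside $F^\circ$.

**Lemma 4.4.** *If the curve of a minimal system meets $F^\circ$, then $\bar J$ is admissible.*

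*Proof.* Let $s\in\bar k$ be general. Then $\varphi(s)\in F^\circ$, and $V'$ is a complement to $\varphi(s)$. Equation (3) can be written
$$b(xy,xy')=\omega((\alpha-s\pi)y,\pi y')-\omega(\pi y,(\alpha-s\pi)y').$$
The right side vanishes if $\alpha-s\pi$ sends both $y$ and $y'$ into $\ker\omega$. This applies to the elements of $\mathcal U_s$ and to the sections $(0,(s-A)^{-1}\kappa_i)$. Therefore the sections
$$\sigma_i(s)=J(1-A/s)^{-1}\kappa_i\in H^0(E_{\varphi(s)}(a_i))$$
are isotropic and mutually orthogonal. They are nonzero because $\bigcap\ker(JA^n)=0$.

Thus, if $\rho_a>0$, the $\sigma_i(s)$ with $a_i=a$ span a permitted subspace. Since $\sigma_i(\infty)=\sigma_i$, its dimension is at least $\dim S_a$. Hence $S_a$ is permitted. ∎

**Proposition 4.5.** *Let $M_e^\circ(U)\subset M_e(U)$ consist of the curves that meet $F^\circ$.*

1. *Over $\mathbb F_q$, with $\omega$ running over the isomorphism classes of pencils of dimension $e$,*
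$$q^{-\iota e}\,\#M_e^\circ(U)(\mathbb F_q)\le\sum_\omega\gamma(\omega)\,q^{-\sum_ic(a_i)-(2m-2)\ell}\;\#\{\text{admissible }\bar J\}. \tag{6}$$
2. *Over $k=\bar k$, fix the sizes of all blocks. Let $\mathcal D$ be a family of choices of supports for the regular blocks together with admissible sections $\bar J$. The curves arising from $\mathcal D$ form a locus of dimension at most*
$$\iota e+\dim\mathcal D-\sum_ic(a_i)-(2m-2)\ell. \tag{7}$$

*Proof.* Fix $\omega$ and $\bar J$. Then $J$ is determined except on the vectors $g_1,\dots,g_a$ of the singular blocks. On such a block, (4) gives
$$b_0(u,Jg_i)+b_1(u,Jg_{i+1})=0\qquad(u\in U,\ 1\le i<a).$$
Since $b_1\colon V'\to U^\vee$ is surjective, this leaves $ma+h$ parameters when $a\ge1$.

Given $J$, equations (4) determine $A$ up to $\mathfrak E^+$. They determine $I$ up to a map from $U$ to the common radical of $\omega_0,\omega_1$, which gives $h$ parameters for each block of slope $0$. So the solutions $(A,I,J)$ depend on at most $\sum(ma_i+h)+\dim\mathfrak E^+$ free parameters in $k$.

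The group $\operatorname{Aut}(\omega)$ acts freely on the minimal solutions, and distinct orbits give distinct curves. Both claims now follow from Lemmas 2.3 and 4.4 and the identity
$$\sum_i(ma_i+h)-(e-\rho)=\iota e-\sum_ic(a_i)-(2m-2)\ell .\qquad∎$$

## 5. Computational lemmas

In this section $k=\mathbb F_q$. Implied constants depend only on $q$ and the quadratic bundle $E$.

**Lemma 5.1.** *A subspace of codimension $d$ in $H^0(E(a))$ contains $O(q^{\iota a-d/5})$ isotropic sections. In particular:*

1. *$H^0(E(a))$ contains $O(q^{\iota a})$ isotropic sections;*
2. *if $\sigma$ is a nonzero section of any twist of $E$, then $O(q^{\iota a-a/5})$ of them are orthogonal to $\sigma$, uniformly in $\sigma$.*

*Proof.* Choose $n$ and sections $e_1,\dots,e_m\in H^0(E(n))$ that form an orthogonal basis of the generic fiber. Put $p_i=b(e_i,e_i)\ne0$. We may assume $a\ge n$.

For $\lambda\in H^0(\mathcal O(2a+1))^\vee$, let $\operatorname{rk}\lambda$ be the rank of the Hankel pairing $(f,g)\mapsto\lambda(fg)$ on $H^0(\mathcal O(a+n+1))\times H^0(\mathcal O(a-n))$. There are exactly $q^{2z}$ Hankel matrices of a given format with rank at most $z$, provided $z$ is smaller than both dimensions [DG]. Including the case of full rank, the number of $\lambda$ with $\operatorname{rk}\lambda=z$ is therefore $O(q^{2z})$.

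On $\bigoplus_i e_iH^0(\mathcal O(a-n))$, the form $\lambda\circ b$ is the orthogonal sum of the forms $\lambda(p_ifg)$. Each has rank at least $\operatorname{rk}\lambda-2n-1$. Since $m\ge5$, the restriction of $\lambda\circ b$ to a subspace $W$ of codimension $d$ has rank at least $5\operatorname{rk}\lambda-2d-O(1)$.

We detect the equation $b(w,w)=0$ by additive characters. The Gauss sum of a quadratic form of rank $R$ on $W$ has absolute value $q^{\dim W-R/2}$, and $\dim W\le m(a+1)-d$. So the number of isotropic sections in $W$ is
$$\ll q^{\iota a-d}\sum_{z\ge0}q^{2z-\max(0,\,5z/2-d)}\ll q^{\iota a-d/5}.$$

For (2), choose $i$ with $b(\sigma,e_i)\ne0$. Then $b(\sigma,\cdot)$ is injective on $e_iH^0(\mathcal O(a-n))$, so its kernel has codimension at least $a-n+1$. ∎

Let $n_t(j)$ be the number of pairs in $E/\mathfrak m_t^jE$ with Gram matrix zero, and put
$$u_t(j)=n_t(j)\,q_t^{-(2m-2)j}.$$

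**Lemma 5.2.** *For all $t$ and $j\ge1$, we have $u_t(j)\le(5/(2q_t))^j$. For $t\notin\Delta$, we have $|q_tu_t(1)-1|\le2q_t^{-1/2}$.*

*Proof.* Write $Q=q_t$, and let $\varpi$ be a uniformizer of the completed local ring $O$ at $t$. The lattice $E\otimes O$ has an orthogonal basis in which at least $m-1$ diagonal entries are units. All $m$ are units if $t\notin\Delta$.

Detecting the three equations by characters gives
$$n_t(j)=Q^{(2m-3)j}\sum_PG(P).$$
Here $P$ runs over the binary quadratic forms with coefficients in $\varpi^{-j}O/O$, and $G(P)$ is a product of $m$ normalized Gauss sums, one for each diagonal entry. Suppose that a diagonal form of $P$ has denominators $\varpi^{d_1},\varpi^{d_2}$, where $j\ge d_1\ge d_2\ge0$. Then each unit entry contributes a factor of absolute value $Q^{-(d_1+d_2)/2}$.

For $d_1>0$, the matrix of $\varpi^{d_1}P$ is primitive, and its determinant is divisible by $\varpi^{d_1-d_2}$. The cone of singular symmetric $2\times2$ matrices has $Q^2$ points and is smooth away from $0$. Hence there are at most $Q^{2d_1+d_2}$ forms of type $(d_1,d_2)$. Since $m-1\ge4$,
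$$\sum_P|G(P)|\le\sum_{j\ge d_1\ge d_2\ge0}Q^{-d_2}\le1+\tfrac32j\le(5/2)^j .$$
If $t\notin\Delta$ and $j=1$, the terms with $P\ne0$ contribute at most $Q^{2-5/2}+Q^{3-5}$. ∎

Call a power series with nonnegative coefficients *bounded* if its coefficients are bounded, and *summable* if it converges at $1$. The product of a bounded series and a summable series is bounded. Define
$$L_t(z)=\prod_{j\ge1}\sum_{\nu\ge0}\gamma_\nu(q_t^2)\big(u_t(j)z^{2j\deg t}\big)^\nu,\qquad L(z)=\prod_tL_t(z).$$
For an effective divisor $D$ on $T$, define $L^D(z)$ in the same way, but with $u_t(1)$ replaced by $\min(u_t(1),4q_t^{-2})$ for $t\notin D\cup\Delta$.

**Corollary 5.3.** *The series $L$ is bounded, and $L^D(1)\ll q^{\deg D}$.*

*Proof.* For $|z|^2\le11/10$, we have $\frac52q_t^{-1}|z|^{2\deg t}\le11/12$. Lemma 5.2 shows that every $L_t$ converges there, with
$$L_t(z)=1+q_t^{-1}z^{2\deg t}+O\big(q_t^{-3/2}|z|^{2\deg t}+q_t^{-2}|z|^{4\deg t}\big).$$
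The error terms have finite sum over $t$, since $q\ge3$. So $L(z)$ is a holomorphic function on $|z|^2<11/10$ times
$$\prod_t(1-q_t^{-1}z^{2\deg t})^{-1}=\frac1{(1-z^2/q)(1-z^2)} .$$
Hence $L$ is bounded.

At $z=1$, the factors of $L^D$ outside $D\cup\Delta$ are $1+O(q_t^{-2})$. The second claim follows because $L_t(1)\le q_t$ for all but finitely many $t$. ∎

## 6. Proofs of the main theorems

*Proof of Theorem 1.1.* The set $F(\mathbb F_q)$ is finite, so we may fix $U=\varphi(\infty)$. We must show that the right side of (6) is bounded as $e$ varies. We regard it as the coefficient of $z^e$ in a power series, which we dominate coefficientwise.

*Regular blocks.* If we keep only the equations within each regular block, these blocks contribute at most $L(z)$. Suppose they must also be orthogonal to a nonzero section $\sigma$ with divisor of zeros $D$. For $t\notin D\cup\Delta$, the form is nonzero on the hyperplane $\sigma(t)^\perp\subset E_t$, so it has at most $2q_t^{m-2}$ zeros there. In this case the regular blocks contribute at most $L^D(z)$.

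*Large slopes.* By Lemma 5.1(2), there are numbers $\varepsilon_a\ll q^{-a/5}$ such that at most $\varepsilon_aq^{c(a)}$ isotropic sections of $E(a)$ are orthogonal to any given nonzero section. The zero section is one of them, so $q^{-c(a)}\le\varepsilon_a$. Choose $a_*$ such that $\varepsilon_a\le1/2$ for $a>a_*$. Then
$$P(z)=\prod_{a>a_*}\Big(1+\sum_{n\ge1}2(n+1)\big(\varepsilon_az^{2a+1}\big)^n\Big)$$
is summable. It dominates the contribution of the slopes $a>a_*$ if their sections all vanish, or if they are all orthogonal to a fixed nonzero section.

*Small slopes.* There are finitely many possibilities for the subspaces $(S_a)_{a\le a_*}$, and we fix one. If $S_a$ is permitted, the blocks of slope $a$ contribute at most
$$P_a(z)=1+2\sum_{n\ge1}\big(q^{\dim S_a-c(a)}z^{2a+1}\big)^n .$$
If it is not permitted, admissibility forces $\rho_a=0$, and we put $P_a=1$. The series $P_a$ is summable unless $\dim S_a=c(a)=1$. This happens for at most one $a$, and then $P_a$ is bounded. So $P_*=\prod_{a\le a_*}P_a$ is always bounded, and it is summable if all these $S_a$ vanish.

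There are now three cases.

1. *Every $\sigma_i$ is zero.* The contribution is dominated by $P_*PL$. The first two factors are summable and the third is bounded.

2. *Some $S_a$ with $a\le a_*$ is nonzero.* Fix $0\ne\sigma\in S_a$, with divisor of zeros $D$. By Lemma 4.3, all components of $\bar J$ are orthogonal to $\sigma$. The contribution is dominated by $P_*PL^D$, whose first factor is bounded and whose other factors are summable.

3. *All $S_a$ with $a\le a_*$ vanish, but some $\sigma_i$ does not.* Single out one nonzero section $\sigma=\sigma_i$, with divisor of zeros $D$. The factor $n+1$ in $P$ accounts for its position among the blocks of its slope. The contribution is dominated by
$$2P_*(z)P(z)\sum_DL^D(z)\,\Theta_D(z),$$
where
$$\Theta_D(z)=\sum_a\#\{\sigma\in H^0(E(a))\text{ isotropic with divisor }D\}\;q^{-c(a)}z^{2a+1}.$$
Dividing $\sigma$ by an equation of $D$ and applying Lemma 5.1(1), we see that the coefficients of $\Theta_D$ are $O(q^{-\iota\deg D})$. By Corollary 5.3, the coefficients of the whole series are
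$$\ll\sum_Dq^{(1-\iota)\deg D}\ll\sum_{d\ge0}q^{(2-\iota)d},$$
which is finite because $\iota\ge3$.

This proves the bound in each degree. Summing over the $e$ with $q^{\iota e}\le B$ gives the last assertion. ∎

*Proof of Theorem 1.2.* Write $\Lambda=\mathbb P(U)$. Since $U$ is general, it lies in $F^\circ$. Moreover, for each of the finitely many splitting types $\mathcal N$ with $j\le2$ and $d_i\le e$, Lemma 3.2 shows that the isotropic subbundles of $E$ of that type form a family of dimension at most
$$(m-j-1)D-j(h+j)-h^1(\mathcal End\,\mathcal N). \tag{8}$$
Every component of $M_e(U)$ has dimension at least $\chi(\varphi^*T_F(-1))=\iota e$ [Kol, II.1]. We estimate (7) to obtain the opposite inequality.

*Singular blocks.* By (8), the nonzero isotropic sections of $E(a)$ with saturation $\mathcal O(-d_1)$ form a family of dimension at most
$$(c(d_1)-1)+(a-d_1+1)\le c(a).$$
Next consider two orthogonal isotropic sections, of slopes $a\le a'$, that are generically independent. Their saturation is $\mathcal N=\mathcal O(-d_1)\oplus\mathcal O(-d_2)$ with $d_1\le d_2$, $d_1\le a$ and $d_2\le a'$. Then $h^1(\mathcal N(a'))=0$ and $h^1(\mathcal N(a))\le h^1(\mathcal End\,\mathcal N)$. Adding $h^0(\mathcal N(a))+h^0(\mathcal N(a'))$ to (8), we find that such pairs form a family of dimension at most
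$$(m-5)D+2(a+a'+2)-2h\le(m-3)(a+a'+2)-2h<c(a)+c(a').$$

Call $\sigma_i$ *new* if it is not generically in the span of $\sigma_1,\dots,\sigma_{i-1}$. A section that is not new lies in the totally isotropic space $H^0(\mathcal N(a_i))$, where $\mathcal N$ is the saturation of that span. If this space is nonzero, it is permitted because $U\in F^\circ$. If it is zero, it is permitted because admissibility gives $c(a_i)\ge1$.

Hence the tuples $(\sigma_i)$ form a family of dimension at most $\sum c(a_i)$. If $\iota\nmid h+1$, then $c(a)\ne1$ for all $a$. In that case equality requires that every $\sigma_i$ be new and that $\rho\le1$.

*Regular blocks.* Over $\bar k$, the form on $E/\mathfrak m_t^jE$ is equivalent to $\sum_{i\le m}x_i^2$ or to $\sum_{i<m}x_i^2+\varpi x_m^2$. So the scheme of pairs with Gram matrix zero is defined over $\mathbb Z[1/2]$. The proof of Lemma 5.2 applies to these forms over every finite field of odd characteristic. By the Lang–Weil estimate, and by spreading out in characteristic zero, this scheme has dimension at most $(2m-3)j$. Allowing $t$ to vary adds one, and $(2m-3)j+1\le(2m-2)j$, with equality only for $j=1$.

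Together these estimates show that (7) is at most $\iota e$. This proves (1).

For (2), note that $\rho\equiv e\pmod 2$. By the equality cases above, the general system in any component has $\rho=0$ and consists of $d$ regular blocks of type $(t,1)$ at distinct general points. Its pairs $v,v'$ are linearly independent, because dependent isotropic pairs in $E_t$ form a family of dimension $m<2m-3$.

Normalize $\omega_0=\det$ on each block, so that $\operatorname{Aut}(\omega)=\operatorname{SL}_2^d$. To each block attach $(t,v\wedge v',\mu)$, where $\mu$ is the trace of the corresponding diagonal block of $A$. These triples, for general $t$, form a variety $Y$ birational to $F_1(\mathcal Q^{(r)}_\Lambda/T)\times\mathbb A^2$. Since $m\ge5$, it is irreducible of dimension $2m-4=2\iota$.

Here $\mathfrak E^+$ consists of the maps that are scalar on each block, and $\omega$ has no common radical. So the unordered $d$-tuple of triples determines the system up to isomorphism. We obtain an injective morphism from a dense open subset of $M_e(U)$ to $\operatorname{Sym}^dY$. The target is irreducible of dimension $\iota e$, so $M_e(U)$ has at most one component.

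If there is a component, this morphism is birational. Indeed, $A$ and $I$ are recovered as the unique solution of linear equations, and the resulting curve is invariant under $\operatorname{SL}_2^d\rtimes S_d$, which gives a rational inverse. By Hilbert's Theorem 90, $\operatorname{Sym}^dY$ is birational to $\operatorname{Sym}^dF_1(\mathcal Q^{(r)}_\Lambda/T)\times\mathbb A^{2d}$.

It remains to produce one curve. Since $\deg E<0$, a general fiber $E_t$ is not orthogonal to $U$ for both $b_0$ and $b_1$. Choose the basis of the pencil so that $b_t=b_1$. The space $E_t$ is spanned by isotropic vectors, so it contains an isotropic plane $H$ with $b_0(U,H)\ne0$.

Let $J$ be the inclusion of $H$, let $\omega_1=0$, and let $\omega_0$ be nondegenerate. Define $I$ and $A$ by
$$\omega_0(Iu,w)=b_0(u,w),\qquad\omega_0(Av,w)=\tfrac12b_0(v,w).$$
This is a system with $I\ne0$ and $J$ injective, so it defines a curve on $F$ of degree $1$ or $2$. Composing with a power map gives a point of $M_{2d}(U)$. ∎
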